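\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\setenumerate[1]{label=(\roman*)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\frakC}{\mathfrak C}
\newcommand{\calH}{\mathcal H}
\newcommand{\calO}{\mathcal O}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\newcommand{\pan}{\mathbb P^{1,\mathrm{an}}_K}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{point}[subsection]{}
\numberwithin{equation}{section}

\title{Multiplicities of minimal triangulations and wild monodromy}
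\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a curve of genus $g\geqslant2$ over a complete discretely valued field $K$ whose residue field is algebraically closed of characteristic $p>0$. Let $L$ be its field of stable reduction, and let $d$ be the least common multiple of the multiplicities in its minimal triangulation. Fantini and Turchetti showed that $d$ divides $[L:K]$, with equality if $p\nmid d$. We determine the exact relation between $d$ and $L$ with no tameness assumption: a pair $(L,d)$ comes from a curve if and only if $[L:K]/d$ is a power of $p$ and $L$ is generated by subextensions of degree $d$. We then give the optimal upper bound for $v_p([L:K])$ in terms of $g$ and a bound on $v_p(d)$, and find all the values of $[L:K]/d$ in each genus, over every $K$. Finally, for $p\geqslant5$, we prove that the $p$-part of $d$ is at most $4pg^2/(p-1)^2$, whatever the stable reduction is.
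\end{abstract}

\maketitle

\section{Introduction}

Fix a field $K$ which is complete for a discrete valuation and has an algebraically closed residue field $k$ of characteristic $p>0$. Let $\frakC$ be a smooth, projective, geometrically connected $K$-curve of genus $g\geqslant2$. By the work of Deligne and Mumford \cite{DM}, there is a smallest extension $L$ of $K$ over which $\frakC$ has a stable model. This extension is finite and Galois, and we call it the \emph{field of stable reduction} of $\frakC$.

One would like to read $L$ off the multiplicities of a model of $\frakC$ over the valuation ring of $K$. The classical candidate is the minimal snc model. Write $e(\frakC)$ for the least common multiple of the multiplicities of its principal components. By T.~Saito \cite{Sai} and Halle \cite{Hal}, $L|K$ is tame exactly when $p\nmid e(\frakC)$, and then $[L:K]=e(\frakC)$. The wild case was investigated by Lorenzini \cite{Lor10,Lor14} and by Halle and Nicaise \cite{HN}; there, neither number need divide the other. For potentially Mumford curves, Obus and Turchetti \cite{OT} proved that $e(\frakC)$ divides $[L:K]$ and may differ from it.

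Fantini and Turchetti \cite{FT} work instead with the \emph{minimal triangulation} $V$ of the Berkovich analytification $C$ of $\frakC$. This is the smallest finite set of type 2 points that cuts $C$ into virtual discs and virtual annuli. Denote by $m(x)$ the multiplicity of a type 2 point $x$ and put
\[
d=\lcm\{m(x)\mid x\in V\}.
\]
Their main theorem \cite[Theorem 5.2]{FT} says that $d$ divides $[L:K]$, and that $d=[L:K]$ if $p\nmid d$. In the wild case it therefore bounds $[L:K]$ from below only.

\medskip
\noindent{\bf Question:} What exactly does $d$ say about $L$ when $p$ divides $d$?
\medskip

Our first result lists all the constraints that hold independently of the genus.

\medskip
\noindent{\bf Theorem A (see Theorem~\ref{thmA}).}
{\it Let $L|K$ be a finite Galois extension and let $d$ be a positive integer. The pair $(L,d)$ comes from a curve of genus at least $2$ if and only if $[L:K]=p^jd$ for some $j\geqslant0$ and $L$ is generated by its subextensions of degree $d$ over $K$.}
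\medskip

If $p\nmid d$, then $K$ has only one extension of degree $d$, and we recover the theorem of \cite{FT}. It also follows that $d=[L:K]$ whenever the wild inertia group of $L|K$ is cyclic or generalized quaternion, and that for every other $L$ the equality fails for some curve (Corollary~\ref{corA}).

Next we fix the genus. For $a\geqslant0$, define
\[
\beta(g,a)=
\begin{cases}
\displaystyle\sum_{i=0}^{a-1}\Big\lfloor\frac{2g}{(p-1)p^i}\Big\rfloor&\text{if $p$ is odd},\\[4mm]
\displaystyle\min\{a,3\}\,g+\sum_{i=1}^{a-3}\Big\lfloor\frac g{2^i}\Big\rfloor&\text{if $p=2$}.
\end{cases}
\]
This function of $a$ increases strictly up to a value $a_0=a_0(g)$ and is constant afterwards. For odd $p$, the number $a_0$ is the largest $a\geqslant1$ with $(p-1)p^{a-1}\leqslant2g$, or $0$ if there is none. For $p=2$, it is the largest $a$ with $2^a\leqslant8g$.

\medskip
\noindent{\bf Theorem B (see Theorem~\ref{thmB} and Corollary~\ref{corB}).}
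{\it If $v_p(d)\leqslant a$, then
\[
v_p([L:K])\leqslant\beta(g,a),
\]
and this bound is attained for every $K$, every $g\geqslant2$ and every $a\geqslant0$. The values of $[L:K]/d$ on the $K$-curves of genus $g$ are exactly the divisors of $p^{\beta(g,a_0)-a_0}$. In particular, $d=[L:K]$ holds for all of these curves if and only if $p>g+1$.}
\medskip

The number $\beta(g,a_0)$ is the exponent of $p$ in Minkowski's bound for the finite subgroups of $\mathrm{GL}_{2g}(\mathbb Q)$. The inequality $v_p([L:K])\leqslant\beta(g,a_0)$ follows from work of Silverberg and Zarhin \cite{SZ}, and Theorem~B shows that $d$ truncates Minkowski's sum. Curves with maximal wild monodromy within certain families were found by Lehr and Matignon \cite{LM} and by Chr\'etien and Matignon \cite{CM}. Our examples use wreath products and the freeness of a pro-$p$ Galois group, as do the abelian varieties of Philip \cite{Phi}. The additional point here is to control every multiplicity of the minimal triangulation.

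By Theorem~B, the $p$-part of $[L:K]$ can be exponential in $g$. Our last result shows that the $p$-part of $d$ is much smaller than its divisibility into $[L:K]$ would allow.

\medskip
\noindent{\bf Theorem C (see Theorem~\ref{thmC}).}
{\it If $p\geqslant5$, then
\[
p^{v_p(d)}\leqslant\frac{4p}{(p-1)^2}\,g^2.
\]
If moreover $K$ has characteristic $p$, equality occurs for infinitely many $g$.}
\medskip

For curves with potentially good reduction one has $d=[L:K]$, and Theorem~C amounts to Stichtenoth's bound for $p$-groups of automorphisms \cite{Sti}. In general the multiplicities also contain inseparable degrees that the Galois action on the stable reduction does not detect. We bound these using snc models over intermediate fields.

Two questions are left open. We prove no analogue of Theorem~C for $p=2,3$. Also, we find all the pairs $(v_p(d),v_p([L:K]))$ occurring in genus $g$ only in the range $v_p(d)\leqslant a_0$.

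Section~\ref{sec:inertia} relates multiplicities to inertia groups, and Section~\ref{sec:glue} gives the construction behind our examples. The three theorems are proved in Sections~\ref{sec:A}, \ref{sec:B} and~\ref{sec:C}.

\medskip
\noindent{\bf Notation.}
We keep the symbols $K,k,p,\frakC,C,g,V,d,L$ introduced above, and fix a uniformizer $\pi$ of $K$. We write $G=\Gal(L|K)$ and denote by $P$ its wild inertia subgroup. Thus $P$ is the unique Sylow $p$-subgroup of $G$, and $G/P$ is cyclic. For a type 2 point $x$, we write $\calH(x)$ for its completed residue field, $\kappa(x)$ for the residue field of $\calH(x)$, and $E_x$ for the smooth projective $k$-curve with function field $\kappa(x)$. The multiplicity of $x$ is $m(x)=[|\calH(x)^\times|:|K^\times|]$. For a point of a curve over an extension $K'$ of $K$, it is computed with respect to $K'$. The integer $1$ counts as a power of $p$.

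\section{Multiplicities and inertia groups}\label{sec:inertia}

In this section we express the multiplicities of the points of $V$ through the Galois action on the stable model.

\begin{point}[The stable model]\label{stable}
Let $\calY$ be the stable model of $\frakC_L$, let $Y$ be its special fiber, and let $\Gamma$ be the dual graph of $Y$. We identify the set $W$ of vertices of $\Gamma$ with a set of points of multiplicity one of $C_L$. For $y\in W$, the curve $E_y$ is the normalization of the corresponding component of $Y$. We write $g(y)$ for its genus and $\val(y)$ for the valence of $y$ in $\Gamma$. The set $W$ is the preimage of $V$ in $C_L$ \cite[Lemma 5.6 and Proposition 5.8]{FT}.

The absolute Galois group of $K$ acts on the stable reduction, and $L$ is the fixed field of the kernel of this action \cite[Theorem 10.4.44]{Liu}. Let $D_y\subset G$ be the stabilizer of $y\in W$, and let $I_y$ be the kernel of the action of $D_y$ on $E_y$. As $G$ acts faithfully on $Y$, we have
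\begin{equation}\label{faithful}
\bigcap_{y\in W}I_y=\{1\}.
\end{equation}
\end{point}

The next lemma is standard valuation theory. It applies, with the same proof, to any point of multiplicity one on the base change of any curve to a finite Galois extension.

\begin{lemma}\label{mult}
Let $y\in W$ and let $x$ be its image in $C$.
\begin{enumerate}
\item We have $m(x)=[G:D_y]\,[\kappa(y):\kappa(x)]$. This number divides $|G|$, and it is the product of $[G:I_y]$ and a power of $p$.
\item Let $J$ be a subgroup with $I_y\subset J\subset D_y$, and let $x'$ be the image of $y$ in $C_{L^J}$. Then $\calH(x')|\calH(x)$ is unramified of degree $[D_y:J]$, the map $E_y/J\to E_{x'}$ is purely inseparable, and $m(x)=[G:J]\,m(x')$.
\item The image of $y$ in $C_{L^P}$ has multiplicity $p^{v_p(m(x))}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The extension $\calH(y)|\calH(x)$ of complete discretely valued fields is Galois, with group $D_y$ and inertia group $I_y$. Since $m(y)=1$, its ramification index is $e=|G|/m(x)$. We have $|D_y|=e\,[\kappa(y):\kappa(x)]$, and $\kappa(y)|\kappa(x)$ is normal with automorphism group $D_y/I_y$. This proves (i). Part (ii) follows from $\calH(x')=\calH(y)^J$. For (iii), the ramification index of $\calH(y)$ over $\calH(y)^{P\cap D_y}$ is the $p$-part of $e$.
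\end{proof}

\begin{lemma}\label{tame}
No prime $\ell\neq p$ divides $|I_y|$ for all $y\in W$.
\end{lemma}

\begin{proof}
Suppose that $\ell$ does, and let $y\neq y'$ be adjacent vertices. An element of $I_y$ fixes a node joining the two components, so it stabilizes $y'$. By symmetry, $I_y$ and $I_{y'}$ are both normal subgroups of $D=D_y\cap D_{y'}$.

The Sylow $\ell$-subgroups of $D$ embed in $G/P$, so they are cyclic, and all subgroups of order $\ell$ of $D$ are conjugate. Each of $I_y$ and $I_{y'}$ contains one of these subgroups, hence all of them. Since $\Gamma$ is connected, a subgroup of order $\ell$ of one $I_y$ lies in every $I_y$. This contradicts \eqref{faithful}.
\end{proof}

\section{Gluing curves with controlled multiplicities}\label{sec:glue}

In this section we build curves by the usual method of patching along annuli. We attach the pieces to the projective line at uniformizers, because this keeps the multiplicities of the resulting branch points under control.

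\begin{lemma}\label{eisenstein}
Let $\alpha$ be a uniformizer of a separable extension of $K$ of degree $N$, and let $\alpha'\neq\alpha$ be a conjugate of $\alpha$. Let $y$ be the boundary point of the closed disc of center $\alpha$ and radius $\rho=|\alpha-\alpha'|$, and let $x$ be its image in $\pan$. Then $v_p(m(x))\leqslant v_p(N)$.
\end{lemma}

\begin{proof}
Over the Galois closure of $K(\alpha)$, the point $y$ has multiplicity one. Let $s$ be the number of its conjugates. Suppose that $F\in K(T)$ satisfies $|F(y)|=1$ and reduces to a function of degree $r>0$ on $E_y$. This reduction lies in $\kappa(x)$, so $m(x)$ divides $sr$ by Lemma~\ref{mult}(i).

If $\rho=|\alpha|$, then $s=1$, and $F=T^N/\pi$ shows that $m(x)$ divides $N$.

Assume now that $\rho<|\alpha|$, and let $\varphi$ be the minimal polynomial of $\alpha$. As $\varphi$ is Eisenstein, $\varphi(\alpha X)/\alpha^N$ reduces to $X^N-1$. Hence exactly $p^{v_p(N)}$ conjugates of $\alpha$ are at distance $<|\alpha|$ from $\alpha$. Let $j_1$ be the number of those at distance $<\rho$, and $j_2$ the number of those at distance $\leqslant\rho$. These three sets of conjugates are nested blocks for a transitive action, so $j_1\mid j_2\mid p^{v_p(N)}$. Thus $q=j_2/j_1>1$ is a power of $p$. Moreover $s=N/j_2$.

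Write $\varphi(\alpha+X)=\sum c_jX^j$ with $c_j\in K(\alpha)$. The Newton polygon gives
\[
|\varphi(y)|=|c_{j_1}|\rho^{j_1}=|c_{j_2}|\rho^{j_2}.
\]
Therefore $|\varphi(y)|^{q-1}=|c_{j_1}^q/c_{j_2}|=|\alpha|^\nu$ for some $\nu\in\Z$. Since $T/\alpha$ reduces to $1$ at $y$, the function $F=\varphi^{q-1}/T^\nu$ has a reduction of degree $(q-1)j_2$. So $m(x)$ divides $(q-1)N$, and $q-1$ is prime to $p$.
\end{proof}

\begin{proposition}\label{glue}
For $1\leqslant i\leqslant r$, let $K_i|K$ be a finite separable extension, and let $\frakC_i$ be a smooth, projective, geometrically connected $K_i$-curve of genus $g_i\geqslant1$ with a rational point and with potentially good reduction. Let $L_i|K_i$ be the smallest extension over which $\frakC_i$ has good reduction. Assume that $g=\sum[K_i:K]g_i$ is at least $2$. Then there is a $K$-curve of genus $g$ for which $L$ is the Galois closure of $L_1\cdots L_r$ over $K$ and
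\[
v_p(d)=\max_i v_p([L_i:K]).
\]
\end{proposition}

\begin{proof}
Choose integral elements $u_1,\dots,u_r$ of $K$ with distinct residues, and a uniformizer $\alpha_i$ of each $K_i$. Let $Z$ be the set of all conjugates of the elements $u_i+\alpha_i$. A small open $K_i$-disc $\Delta_i=\{|t_i|<1\}$ around $u_i+\alpha_i$ maps isomorphically onto an open subset of $\pan$. We take these discs so small that all their conjugates are pairwise disjoint. Choose also an open $K_i$-disc $\{|t'_i|<1\}$ around a rational point of $\frakC_i^{\mathrm{an}}$.

Remove the closed discs $\{|t_i|\leqslant|\pi|\}$ from $\pan$ and $\{|t'_i|\leqslant|\pi|\}$ from $\frakC_i^{\mathrm{an}}$. Glue the remaining $K$-analytic spaces along the annuli $\{|\pi|<|t_i|<1\}$ and $\{|\pi|<|t'_i|<1\}$ by the rule $t_it'_i=\pi$. The result $C$ is a smooth, proper, geometrically connected $K$-analytic curve. It is therefore the analytification of a projective curve \cite[Th\'eor\`eme 3.7.2]{Duc}.

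Geometrically, $C$ is a projective line in which a disc around each point of $Z$ has been replaced by a conjugate of some $\frakC_i^{\mathrm{an}}$ minus a closed disc. So the dual graph of its stable reduction is a tree with two kinds of vertices.
\begin{itemize}
\item Each $K$-embedding $\iota$ of a field $K_i$ in a separable closure gives a leaf $y_\iota$. Its component is the good reduction of the conjugate curve $\iota\frakC_i$.
\item The other vertices have genus zero. They are the points of valence at least three of the convex hull of $Z$, and they lie outside the conjugates of the $\Delta_i$.
\end{itemize}
In particular, $C$ has genus $g$.

A Galois element acts trivially on the component of $y_\iota$ if and only if it fixes the corresponding conjugate of $L_i$ pointwise. If it does so for all $\iota$, then it fixes the whole tree. It then fixes three points on each rational component, so it acts trivially on the stable reduction. By \ref{stable}, the field $L$ is as claimed.

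The gluing does not change completed residue fields. As $\Gal(L_i|K_i)$ acts faithfully on the good reduction of $\frakC_i$, Lemma~\ref{mult}(i) shows that the image of $y_\iota$ has multiplicity $[L_i:K_i]$ over $K_i$. Its multiplicity over $K$ is thus $[L_i:K]$. A vertex of the second kind is the boundary point of the smallest closed disc containing some pair of points of $Z$. So it is either the Gauss point, whose multiplicity is one, or the translate by some $u_i$ of a point as in Lemma~\ref{eisenstein}, with $N=[K_i:K]$. The formula for $v_p(d)$ follows.
\end{proof}

\section{The field of stable reduction}\label{sec:A}

We now describe all the pairs $(L,d)$.

\begin{theorem}\label{thmA}
Let $L|K$ be a finite Galois extension and let $d\geqslant1$. The following are equivalent:
\begin{enumerate}
\item some $K$-curve of genus at least $2$ has field of stable reduction $L$ and satisfies $\lcm\{m(x)\mid x\in V\}=d$;
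\item $[L:K]=p^jd$ for some $j\geqslant0$, and $L$ is generated by its subextensions of degree $d$ over $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). By Lemma~\ref{mult}(i), we have $[G:I_y]\mid d\mid|G|$ for every $y\in W$. So the integer $|G|/d$ divides every $|I_y|$. By Lemma~\ref{tame}, it is a power $p^j$ of $p$. By Sylow's theorem, each $I_y$ contains a subgroup $J_y$ of order $p^j$. The fields $L^{J_y}$ have degree $d$ over $K$, and they generate $L$ by \eqref{faithful}.

Assume (ii), and write $L=K_1\cdots K_r$ with $[K_i:K]=d$. Allowing repetitions, we may suppose that $r\geqslant2$. Apply Proposition~\ref{glue} to elliptic curves with good reduction over the fields $K_i$. We get a curve with field of stable reduction $L$, whose invariant $d'$ satisfies $v_p(d')=v_p(d)$. Both $[L:K]/d'$ and $[L:K]/d$ are powers of $p$, so $d'=d$.
\end{proof}

\begin{corollary}\label{corA}
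\leavevmode
\begin{enumerate}
\item For every curve, the exponent of $G$ divides $d$.
\item Fix a finite Galois extension $L|K$. The equality $d=[L:K]$ holds for all curves with field of stable reduction $L$ if and only if $P$ is cyclic or generalized quaternion.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $a=v_p(d)$, so that $d=[G:P]\,p^a$. The groups $J_y$ above have index $p^a$ in $P$. The cycles of an element $\sigma\in P$ on $P/J_y$ therefore have lengths dividing $p^a$. Hence $\sigma^{p^a}\in\bigcap J_y=\{1\}$, which gives (i).

By Theorem~\ref{thmA}, some curve with field $L$ has $d\neq[L:K]$ if and only if, for some $j\geqslant1$, the group $P$ has subgroups of order $p^j$ with trivial intersection. This happens exactly when $P$ has at least two subgroups of order $p$. The $p$-groups with at most one such subgroup are the cyclic and generalized quaternion groups.
\end{proof}

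\section{The optimal bound in a given genus}\label{sec:B}

In this section we prove Theorem~B, in the following more precise form.

\begin{theorem}\label{thmB}
Let $g\geqslant2$.
\begin{enumerate}
\item Every $K$-curve of genus $g$ satisfies $v_p([L:K])\leqslant\beta(g,v_p(d))$.
\item If $0\leqslant a\leqslant a_0(g)$ and $a\leqslant b\leqslant\beta(g,a)$, then some $K$-curve of genus $g$ satisfies $v_p(d)=a$ and $v_p([L:K])=b$.
\end{enumerate}
\end{theorem}

\begin{point}[An auxiliary prime]\label{aux}
We use Minkowski's device of counting modulo a well-chosen prime $\ell$. If $p$ is odd, let $\ell$ be an odd prime that generates $(\Z/p^2\Z)^\times$. Then, for $h\geqslant1$,
\[
v_p(|\mathrm{GL}_{2h}(\F_\ell)|)=n+v_p(n!),\qquad n=\lfloor2h/(p-1)\rfloor.
\]
Hence $\mu_p\wr S_n$, acting on $(\F_{\ell^{p-1}})^n$ and trivially on a complement, contains a Sylow $p$-subgroup of $\mathrm{GL}_{2h}(\F_\ell)$. If $p=2$, let $\ell=3$. Then
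\[
v_2(|\mathrm{Sp}_{2h}(\F_3)|)=\sum_{i=1}^hv_2(9^i-1)=3h+v_2(h!).
\]
\end{point}

\begin{lemma}\label{group}
Let $h\geqslant1$, and let $Q$ be a $p$-group that embeds both in $\mathrm{Sp}_{2h}(\F_\ell)$ and in the symmetric group $S_{p^a}$. Then $v_p(|Q|)\leqslant\beta(h,a)$.
\end{lemma}

\begin{proof}
The second embedding gives $v_p(|Q|)\leqslant(p^a-1)/(p-1)$.

Let $p$ be odd and let $n$ be as in \ref{aux}. If $n<p^a$, then $\beta(h,a)=n+v_p(n!)$, and \ref{aux} applies. If $n\geqslant p^a$, then $\beta(h,a)\geqslant(p^a-1)/(p-1)$.

Let $p=2$. The case $a\leqslant1$ is clear, so let $a\geqslant2$. If $h<2^{a-2}$, then $\beta(h,a)=3h+v_2(h!)$, and \ref{aux} applies. If $h>2^{a-2}$, then $\beta(h,a)\geqslant2^a$. If $h=2^{a-2}$, then $\beta(h,a)=2^a-2$, so we must show that $Q$ is not a Sylow $2$-subgroup of $S_{2^a}$. Such a subgroup contains $(\Z/2\Z)^{2h}$. But an elementary abelian $2$-subgroup of $\mathrm{Sp}_{2h}(\F_3)$ has rank at most $h$, because its simultaneous eigenspaces are nondegenerate and so there are at most $h$ of them.
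\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}(i)]
Put $a=v_p(d)$ and consider the $\F_\ell[P]$-module
\[
M=H^1(\Gamma,\F_\ell)\oplus H_1(\Gamma,\F_\ell)\oplus\bigoplus_{y\in W}\Jac(E_y)[\ell].
\]
It is semisimple of dimension $2g$. The duality between the first two summands and the Weil pairings give it a $P$-invariant symplectic form.

The action of $P$ on $M$ is faithful. Indeed, suppose that $\sigma\in P$ acts trivially. Then $\sigma$ is trivial on the $\ell$-torsion of the toric and abelian parts of $\Pic^0(Y)$. Its order is prime to $\ell$, so it is trivial on all the $\ell$-power torsion of $\Pic^0(Y)$, which is dense. The automorphism group of a stable curve acts faithfully on its $\Pic^0$ \cite[Theorem 1.13]{DM}, so $\sigma=1$.

For $y\in W$, let $N_y$ be the kernel of the action of $P$ on $P/(P\cap I_y)$. This set has at most $p^a$ elements by Lemma~\ref{mult}(i), so $P/N_y$ embeds in $S_{p^a}$. For each $y'$ in the orbit $Py$, the group $N_y$ acts trivially on $E_{y'}$. It therefore also fixes every oriented edge starting at $y'$. Now $H_1(\Gamma,\F_\ell)$ is a submodule of the module of $1$-chains, which is a direct sum indexed by the orbits of edges, and $H^1(\Gamma,\F_\ell)$ is its dual. Consequently, on each simple submodule of $M$, some $N_y$ acts trivially.

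Write $M$ as an orthogonal sum of minimal nonzero nondegenerate submodules $M_i$, of dimensions $2h_i$. Each $M_i$ is either simple or the sum of a simple module and its dual. So the image $Q_i$ of $P$ in $\mathrm{Sp}(M_i)$ is a quotient of some $P/N_y$.

The proof of Lemma~\ref{group} applies to $Q_i$. Indeed, it uses the second embedding only through two facts: $|Q_i|$ is at most the order of a Sylow $p$-subgroup of $S_{p^a}$, and in case of equality $Q_i$ is isomorphic to such a subgroup. Both hold for quotients of $p$-subgroups of $S_{p^a}$. As $P$ embeds in $\prod Q_i$ and $\beta(\cdot,a)$ is superadditive, we obtain
\[
v_p(|P|)\leqslant\sum_i\beta(h_i,a)\leqslant\beta(g,a).\qedhere
\]
\end{proof}

For the second part we need a supply of Galois extensions and of curves of small genus.

\begin{point}[Realizing $p$-groups]\label{free}
Every finite $p$-group is a Galois group over $K$. Indeed, $K$ has dimension at most one by Lang's theorem \cite[II.3.3]{Ser}, so the maximal pro-$p$ quotient of its absolute Galois group is free. Its rank is infinite. To see this, note that for a unit $c$ the polynomial $X^p-X-c/\pi$ defines a cyclic extension of degree $p$, in either characteristic \cite[III.2]{FV}. Comparing the action of a generator on the roots of two such polynomials shows that they define the same field only if the ratio of the residues of their units lies in $\F_p^\times$.
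\end{point}

\begin{lemma}\label{blocks}
Put $\gamma=(p-1)/2$ if $p$ is odd and $\gamma=1$ if $p=2$. Let $K'|K$ be finite. Let $F|K'$ be a Galois extension whose group embeds in $\Z/p\Z$ if $p$ is odd, and in the quaternion group $Q_8$ if $p=2$. Then there is a $K'$-curve of genus $\gamma$, with a rational point and potentially good reduction, whose field of good reduction is a tame extension of $F$.
\end{lemma}

\begin{proof}
If $F=K'$, take any curve with good reduction. Assume that $F\neq K'$.

Let $p$ be odd, let $\varphi$ be the minimal polynomial of a generator of $F|K'$, and take the curve $v^2=\varphi(u)$. It has a rational point at infinity. Every nontrivial element of $\Gal(F|K')$ generates this group, so all differences of distinct roots of $\varphi$ have the same absolute value. An affine change of the coordinate $u$ then gives a smooth model over an extension of $F$ of degree at most two. The field of good reduction contains $F$, because the $2$-torsion of the Jacobian is rational over it.

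Let $p=2$. If $[F:K']=2$, take the quadratic twist by $F$ of an elliptic curve with good reduction. Otherwise, the inclusion $Q_8\subset\mathrm{SL}_2(\F_3)$ makes $\F_3^2$ a symplectic Galois module; note that $\mu_3\subset K'$. The corresponding twist of the modular curve $X(3)$ has genus zero, so it is a projective line, as the Brauer group of $K'$ is trivial. A noncuspidal rational point gives an elliptic curve $E$ with $K'(E[3])=F$. If $E$ had potentially multiplicative reduction, the Galois image would lie in a Borel subgroup of $\mathrm{SL}_2(\F_3)$, which has order $6$. So $E$ has potentially good reduction, and its field of good reduction is $K'(E[3])=F$ by \cite[\S2]{ST}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}(ii)]
If $a=0$, take a curve with good reduction. Let $a\geqslant1$. Put $\Phi=\Z/p\Z$ if $p$ is odd, and let $\Phi$ be a subgroup of $Q_8$ of order $2^{\min\{a,3\}}$ if $p=2$. Write $p^a=|\Phi|\,p^t$ and $n=\lfloor g/\gamma\rfloor$. The hypothesis $a\leqslant a_0$ means that $p^t\leqslant n$.

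Divide $\{1,\dots,n\}$ into $\lfloor n/p^t\rfloor$ parts of size $p^t$ and one smaller part, possibly empty. Let $\tau$ be a cycle of length $p^t$ on the first part. In the group of permutations preserving each part, choose a Sylow $p$-subgroup $T$ containing $\tau$. The group $\Phi^n\rtimes T$ acts faithfully on $\Omega=\Phi\times\{1,\dots,n\}$, with orbits of length at most $p^a$, and
\[
v_p(|\Phi^n\rtimes T|)=n\,v_p(|\Phi|)+\sum_{i=1}^t\lfloor n/p^i\rfloor=\beta(g,a).
\]
Its subgroup $\Phi\times\langle\tau\rangle$, with $\Phi$ embedded diagonally, has order $p^a$ and has an orbit of length $p^a$. Choose a group $Q$ of order $p^b$ between these two $p$-groups. The longest orbit of $Q$ on $\Omega$ then has length exactly $p^a$.

By \ref{free}, we can write $Q=\Gal(F|K)$. Let $i$ run over representatives of the orbits of $Q$ on $\{1,\dots,n\}$. Let $K_i\subset F_i$ be the fixed fields of the stabilizers of $i$ and of $(1,i)\in\Omega$. The stabilizer of $i$ acts on $\Phi\times\{i\}$ by translations, so $F_i|K_i$ is Galois and its group embeds in $\Phi$. The degrees $[F_i:K]$ are the orbit lengths of $Q$ on $\Omega$. Since the action is faithful, the conjugates of the $F_i$ generate $F$.

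Let $\frakC_i$ be the curve that Lemma~\ref{blocks} attaches to $F_i|K_i$. Apply Proposition~\ref{glue} to these curves together with $g-n\gamma$ elliptic curves having good reduction over $K$. The resulting curve has genus $g$ and satisfies $v_p(d)=a$. Its field of stable reduction is a tame extension of $F$, so $v_p([L:K])=b$.
\end{proof}

Since $\beta(g,a)=\beta(g,a_0)$ for $a\geqslant a_0$, the bound of Theorem~B is attained for every $a$. The remaining assertions of that theorem form the next corollary.

\begin{corollary}\label{corB}
The values of $[L:K]/d$ on the $K$-curves of genus $g$ are exactly the divisors of $p^{\beta(g,a_0)-a_0}$. The only value is $1$ if and only if $p>g+1$.
\end{corollary}

\begin{proof}
The ratio is a power of $p$ by Theorem~\ref{thmA}. The function $\beta(g,a)-a$ is maximal at $a=a_0$, so the first claim follows from Theorem~\ref{thmB}. For $p=2$ this maximum is at least $g-1>0$. For odd $p$ it vanishes if and only if $\lfloor2g/(p-1)\rfloor\leqslant1$, that is, $g<p-1$.
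\end{proof}

\section{Snc models and the size of the multiplicities}\label{sec:C}

In this last section we bound the $p$-part of $d$ in terms of the genus alone.

\begin{theorem}\label{thmC}
Assume that $p\geqslant5$. Then $p^{v_p(d)}\leqslant4pg^2/(p-1)^2$. If $K$ has characteristic $p$, equality holds for some curve of genus $(p-1)p^c/2$, for every $c\geqslant0$.
\end{theorem}

A point of $V$ need not appear in the minimal snc model. The idea is to make it appear as a principal component after an extension of degree at most $2pg/(p-1)$, and then to use the adjunction formula.

\begin{point}[Principal and fractional points]\label{fractional}
A component of the special fiber of the minimal snc model is \emph{principal} if it has positive genus or contains at least three double points. We use the same word for the corresponding point of $C$.

For a type 2 point $x$, let $\calX_x$ be the snc model obtained from the minimal one by blowing up the center of $x$ until it becomes a component. We identify this component with $E_x$. A point of $E_x$ is \emph{special} if it lies on another component of the special fiber of $\calX_x$. If $x$ is not principal, then $E_x$ is rational and has at most two special points.

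Let $S$ be a uniformizer of $\calH(x)$, and let $u\in\kappa(x)^\times$ be the residue of $\pi/S^{m(x)}$. For a closed point $z$ of $E_x$, put
\[
\delta(z)=\gcd(m(x),\ord_zu).
\]
This does not depend on $S$ or $\pi$. We call $z$ \emph{fractional} if $\delta(z)\neq m(x)$. By the local equation of the special fiber, $\delta(z)=m(x)$ if $z$ is not special. If $z$ lies on a second component, of multiplicity $m_z$, then $\delta(z)=\gcd(m(x),m_z)$. Intersecting the special fiber with $E_x$ gives
\begin{equation}\label{cong}
\sum_{z\text{ special}}m_z=-(E_x\cdot E_x)\,m(x).
\end{equation}
\end{point}

The following estimates are in the spirit of Artin and Winters \cite{AW}.

\begin{lemma}\label{adj}
\leavevmode
\begin{enumerate}
\item Let $x$ be a type 2 point such that $E_x$ has positive genus or at least three fractional points. Then
\[
m(x)\big(2g(E_x)-2\big)+\sum_{z\in E_x}\big(m(x)-\delta(z)\big)\leqslant2g-2.
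\]
\item Assume that $p\geqslant5$. If a power $\mu$ of $p$ divides the multiplicity of a principal component, then $\mu(1-3/p)\leqslant2g-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work on the minimal snc model. Let $m_E$ be the multiplicity of a component $E$, and $r_E$ the number of its special points. By adjunction,
\begin{equation}\label{adjunction}
2g-2=\sum_Em_E\big(2g(E)-2+r_E\big).
\end{equation}
In particular, there is a principal component.

Call a special point $z$ of a principal component $E$ \emph{terminal} if it joins $E$ to a chain of nonprincipal components whose last member $E'$ has $r_{E'}=1$. By \eqref{cong}, we then have $\delta(z)=m_{E'}$. By minimality, the self-intersections in the chain are at most $-2$. So the multiplicities increase strictly from $E'$ to $E$, and $\delta(z)\leqslant m_E/2$.

Put $c(z)=m_E-\delta(z)$ if $z$ is terminal, and $c(z)=m_E$ for the other special points of $E$. Thus $c(z)\geqslant m_E/2$ in both cases. Define
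\[
w(E)=m_E\big(2g(E)-2\big)+\sum_zc(z).
\]
By \eqref{adjunction}, the sum of the $w(E)$ over the principal components is $2g-2$. If there are several principal components, then each has a special point that is not terminal, and so each $w(E)$ is nonnegative. In all cases $w(E)\leqslant2g-2$. This proves (i), since the hypothesis of (i) forces $x$ to be principal.

We turn to (ii). If $\mu$ divides every $m_E$, then it divides $2g-2$. Otherwise, take a shortest path in the dual graph from the given principal component to a component of multiplicity not divisible by $\mu$. Let $E$ be the last component but one on this path, and put $m=m_E$, so that $\mu\mid m$. By \eqref{cong}, $E$ has two special points $z_1,z_2$ with $\mu\nmid m_{z_i}$. It is principal, because either it is the given component or it has a third special point. Write $e(z)=m/\delta(z)$. Then $p$ divides $e(z_1)$ and $e(z_2)$, so $c(z_i)\geqslant m(1-1/p)$ for $i=1,2$.

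If $g(E)>0$, if $r_E\geqslant4$, or if $E$ has a third special point that is not terminal, we get $w(E)\geqslant m(1-2/p)$. In the remaining case, $E$ is rational and has exactly one more special point $z_3$, with $e(z_3)\geqslant2$. If $p\mid e(z_3)$, then $w(E)\geqslant m(1-3/p)$. If not, some prime other than $p$ divides $e(z_3)$. Then $m\geqslant2\mu$, and by \eqref{cong} this prime also divides $e(z_1)$ or $e(z_2)$. Hence
\[
w(E)\geqslant m\Big(1-\frac12-\frac1p-\frac1{2p}\Big)\geqslant\mu\Big(1-\frac3p\Big).\qedhere
\]
\end{proof}

The next lemma relies on purity of the branch locus; compare Lorenzini's description of the singular points of the quotient of a smooth model \cite[\S5.2]{Lor14}.

\begin{lemma}\label{choice}
Assume that $G=P$ and that $p$ is odd. Then there is a point $x\in V$ with $m(x)=d$ that has the following property. If $y\in W$ lies above $x$ and $w\in E_y$ lies above a nonspecial point of $E_x$, then $w$ is a smooth point of $Y$ and its stabilizer in $G$ is $I_y$.
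\end{lemma}

\begin{proof}
All multiplicities on $V$ are powers of $p$, so $m(x)=d$ for some $x\in V$. Call \emph{regular class at $x$} the formal fiber in $\calX_x$ of a nonspecial point of $E_x$. It is a connected component of $C\setminus\{x\}$ with one end.

On a regular class $U$, the function $\pi$ is the product of an $m(x)$-th power and a function of absolute value one. So $m(x)$ divides the multiplicity of every type 2 point of $U$. If $x_1\in V\cap U$, it follows that $m(x_1)=d$. Moreover $\calX_{x_1}$ dominates $\calX_x$, so the regular classes at $x_1$ lie in $U\setminus\{x_1\}$. As $V$ is finite, we can therefore choose $x$ so that no regular class at $x$ meets $V$.

Let $z\in E_x$ be the image of $w$, and let $U$ be its formal fiber. Then $U$ is a component of $C\setminus V$, and it is the quotient of a disc or an annulus of $C_L\setminus W$ by its stabilizer. A group of odd order cannot exchange the ends of an annulus, and $U$ has one end. So it comes from a disc, which means that $w$ is a smooth point of $Y$.

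Let $G_w$ be the stabilizer of $w$, and put $B=\widehat\calO_{\calY,w}\cong\calO_L[[T]]$. The ring $B^{G_w}$ consists of the functions on $U$ bounded by one, so it is the regular ring $\widehat\calO_{\calX_x,z}$. A height one prime of $B$ that does not contain $\pi$ has trivial inertia group, since its residue field contains $L$. The one that contains $\pi$ has inertia group $I_y$. Hence the normal local ring $B^{I_y}$ is \'etale over $B^{G_w}$ in codimension one. By Zariski--Nagata purity it is \'etale. Since $B^{G_w}$ is strictly henselian, the two rings are equal, and $G_w=I_y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
By Lemma~\ref{mult}(iii), we may replace $K$ by $L^P$. Thus $G$ is a $p$-group and $d$ is a power of $p$. Put $\nu=2g/(p-1)$; we must show that $d\leqslant p\nu^2$. In the case $d=1$ the statement is to be read as a bound on nontrivial $p$-parts; see \ref{trivial} below. So assume $d>1$. Theorem~\ref{thmB}(i) then gives $\nu\geqslant1$.

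We claim that $d=d_1d_2$, where $d_1$ and $d_2$ are powers of $p$ such that
\begin{equation}\label{goal}
d_1\leqslant p\nu\qquad\text{and}\qquad(p-3)\,d_2\leqslant2g-2.
\end{equation}
This implies the bound. It is clear if $d_2\leqslant\nu$. If $d_2>\nu$, then $d_1<pd_2$, so $d_1\leqslant d_2$. Also $d_2<\nu(p-1)/(p-3)\leqslant2\nu$, and hence $d<4\nu^2<p\nu^2$.

If $d$ divides the multiplicity of a principal component, then \eqref{goal} holds with $d_1=p$, by Lemma~\ref{adj}(ii). Assume from now on that it does not. Choose $x$ as in Lemma~\ref{choice} and $y\in W$ above it, and put $s=[G:D_y]$ and $H=D_y/I_y$. The point $x$ is not principal, so $E_x$ is rational and has at most two special points. By Lemma~\ref{mult}(ii), the curve $E_y/H$ is rational, and the fibers of $E_y\to E_x$ are the orbits of $H$.

We will find a subgroup $J$ between $I_y$ and $D_y$ such that \eqref{goal} holds for $d_1=[G:J]$ and $d_2=m(x')$, where $x'$ is the image of $y$ in $C_{L^J}$. By Lemma~\ref{mult}(ii), the product of these two numbers is $d$.

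\smallskip
\emph{Case 1: $g(y)>0$.}
Let $\ell$ be as in \ref{aux}. For every subgroup $J$ of $D_y$, the $J$-invariants of $\Jac(E_y)[\ell]$ are $\Jac(E_y/J)[\ell]$. In particular, $H$ acts nontrivially. By the description of the Sylow subgroups in \ref{aux}, some nonzero vector of $\Jac(E_y)[\ell]$ has an $H$-orbit of length at most $2p\,g(y)/(p-1)$. The quotient of $E_y$ by its stabilizer has positive genus.

Enlarge this stabilizer to a subgroup $J$ of $D_y$ that is maximal with $g(E_y/J)>0$. Since $s\,g(y)\leqslant g$, we have $[G:J]\leqslant p\nu$. As $J\neq D_y$, it is normal of index $p$ in a subgroup $J'$ of $D_y$, and $E_y/J'$ is rational. So $E_y/J$ is an Artin--Schreier cover of the projective line of positive genus, and its genus is at least $(p-1)/2$. The curve $E_{x'}$ has the same genus. Lemma~\ref{adj}(i), applied over $L^J$, gives $(p-3)\,m(x')\leqslant2g-2$.

\smallskip
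\emph{Case 2: $g(y)=0$.}
At least three points of $E_y$ lie above nodes of $Y$. By Lemma~\ref{choice}, they form at most two orbits, so $H\neq\{1\}$. A nontrivial $p$-group of automorphisms of $\PP^1_k$ fixes one point and acts freely elsewhere. By Lemma~\ref{choice} again, the fixed point lies above a special point. Hence $E_x$ has exactly two special points, and the fiber above one of them, say $z$, is a free orbit consisting of branches of nodes.

We show that $z$ is fractional. If $E_x$ is the exceptional curve of the last blowup leading to $\calX_x$, then its multiplicity is the sum of those of its two neighbors, so $\delta(z)<m(x)$. Otherwise $E_x$ is a nonprincipal component of the minimal snc model. If $\delta(z)$ were equal to $d$, then \eqref{cong} would propagate divisibility by $d$ along the chain containing $E_x$, up to a principal component. We have excluded this.

Let $J\supset I_y$ have index $p$ in $D_y$. The map $E_{x'}\to E_x$ has degree $p$, and $z$ has $p$ preimages $z'$, so it is unramified above $z$. A uniformizer of $\calH(x)$ is also one of $\calH(x')$, and $\pi$ is a unit times the $[G:J]$-th power of a uniformizer of $L^J$. Therefore
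\[
\delta(z')=\delta(z)/[G:J]<m(x').
\]
Both sides are powers of $p$, so $\delta(z')\leqslant m(x')/p$. Lemma~\ref{adj}(i), applied over $L^J$, gives
\[
2g-2\geqslant m(x')\big(-2+p(1-1/p)\big)=(p-3)\,m(x').
\]

As $[G:J]=ps$, it remains to prove that $s\leqslant\nu$. We use the formula
\[
2g-2=\sum_{y'\in W}\big(2g(y')-2+\val(y')\big),
\]
in which each term is at least $\val(y')/3$ by stability. We know that $\val(y)\geqslant p$. If $\val(y)>p$, the conjugates of $y$ contribute at least $s(p-1)$. If $\val(y)=p$, then $G$ acts transitively on the oriented edges starting in the orbit $Gy$. No element of $G$ reverses an edge, so these $sp$ edges all end outside $Gy$. This gives $2g-2\geqslant s(p-2)+sp/3\geqslant s(p-1)$. In both cases $s\leqslant\nu$, and \eqref{goal} is proved.

\smallskip
Finally, let $K=k((\pi))$. The $k$-curve $v^p-v=u^{1+p^c}$ has genus $g=(p-1)p^c/2$ and has a group of automorphisms $Q$ of order $p^{2c+1}$ \cite{Sti}. By \ref{free}, we can write $Q=\Gal(L|K)$. Twist the constant curve over $K$ by this extension. The twist has good reduction over $L$, and $Q$ acts faithfully on the special fiber. By Lemma~\ref{mult}(i), we get $d=p^{2c+1}=4pg^2/(p-1)^2$.
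\end{proof}

\begin{point}[The case $p\nmid d$]\label{trivial}
The inequality of Theorems~C and~\ref{thmC} concerns the wild case, and is asserted under the hypothesis that $p$ divides $d$. If $p\nmid d$, its left-hand side is $1$. It then holds trivially when $p\leqslant2g+1$, whereas for larger $p$ its right-hand side can be less than $1$. For $p>2g+1$ there is nothing to bound, since $v_p(d)=0$ for every curve of genus $g$ by Theorem~\ref{thmB}(i).
\end{point}

\end{document}
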